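# Topological sorting with regular constraints: a dichotomy for monoids, and none for languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amarilli and Paperman asked for which regular languages $K$ one can efficiently decide whether a labelled DAG has a topological sort spelling a word of $K$. They conjectured that the problem is always in NL or NP-complete. We prove that this conjecture is equivalent to P = NP. If P ≠ NP, some regular language gives an NP-intermediate problem, and tractability is an undecidable property of $K$. In contrast, we prove a complete dichotomy for their algebraic formulation: the problem is in NL for every monoid in the class **DS**, and NP-complete for every other finite monoid. Both results hold for arbitrary DAGs and for shuffles of strings.

## 1. Introduction

A DAG with vertices labelled in a finite alphabet $A$ *achieves* $K\subseteq A^*$ if one of its topological sorts spells a word of $K$. For a fixed regular $K$, the problem $\mathrm{CTS}[K]$ asks whether a given DAG achieves $K$. Its restriction to disjoint unions of paths, $\mathrm{CSh}[K]$, asks whether some interleaving of given strings lies in $K$. Both problems are in NP.

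In the *semiautomaton version*, a deterministic transition system is fixed and vertices are labelled by words. The input also lists pairs $(q,F)$ of a state and a set of states. The word spelled must lead each listed $q$ into its $F$.

### Previous results

The best results I know are those of Amarilli and Paperman [1], who build on Warmuth and Haussler [2].

* $\mathrm{CSh}[(ab)^*]$ is NP-hard.
* CTS is in NL for unions of monomials $A_0^*a_1A_1^*\cdots a_rA_r^*$.
* CSh is in NL for unions of *district group monomials*, in which each $A_i^*$ is replaced by a group language over $A_i$. This is their main technical theorem. CTS was left open even for group languages.
* The semiautomaton version has an NL/NP-complete dichotomy for counter-free semiautomata.
* For general semiautomata, CSh is in NL if the transition monoid is in the class **DO**, and NP-complete if it is outside the larger class **DS**. The gap was left open.

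Their main conjecture is that, for every regular $K$, each of $\mathrm{CTS}[K]$ and $\mathrm{CSh}[K]$ is in NL or NP-complete. I know of no later work resolving these questions, although I could not search the literature.

### New results

**Theorem 1 (dichotomy for monoids).**

(a) If $K$ is a finite union of concatenations of languages recognized by monoids in **DS**, then $\mathrm{CTS}[K]\in\mathrm{NL}$.

(b) For every semiautomaton, the semiautomaton versions of CTS and CSh are both in NL if its transition monoid is in **DS**. Otherwise both are NP-complete.

Part (a) contains the monomial, group and **DO** results above. It extends the last two from strings to all DAGs and closes the gap between **DO** and **DS**.

**Theorem 2 (no dichotomy for languages).**

(a) $\mathrm{CTS}[(ab)^*b(a+b)^*]$ is P-complete under logspace reductions.

(b) If P ≠ NP, there is a regular $K$ such that neither $\mathrm{CSh}[K]$ nor $\mathrm{CTS}[K]$ is in P, and neither is NP-hard, even under polynomial-time Turing reductions.

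(c) If P ≠ NP, it is undecidable, given an automaton for $K$, whether $\mathrm{CTS}[K]$ is in P. It is also undecidable whether it is NP-complete. The same holds for CSh.

If P = NP, every nontrivial problem in NP is NP-complete under polynomial-time reductions. Hence **the conjecture of [1], for either problem, holds if and only if P = NP.**

We also prove the other numbered conjecture of [1].

**Theorem 3.** Let $F$ be a finite language. Suppose that a letter $a$ occurs in some word of $F$ and that $F\cap a^+=\emptyset$. Then $\mathrm{CSh}[F^*]$ is NP-hard.

### Tools and credit

We use Ramsey's theorem, Kleene's recursion theorem, the strong NP-hardness of 3-Partition [3], and the P-completeness of circuit evaluation [4]. We also use the Immerman–Szelepcsényi theorem [5] in the following form: a decision procedure composed of a fixed number of logspace computations with NL oracles can be carried out in NL.

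Lemma 4 is related to the insertion lemma for groups in [1]. Taking greatest solutions of order constraints is standard in constraint satisfaction [6]. The item strings in Section 4 come from [2], and the algorithm of Lemma 7 extends a greedy algorithm in [1]. Section 6 uses the classical technique of recognizing invalid computations, and a diagonalization in the style of Ladner [7].

## 2. Conventions

Write $[n]=\{1,\dots,n\}$, and let $\lambda(v)$ be the label of a vertex $v$. A DAG is ordered by reachability, with ancestors below descendants. An *ideal* is a set of vertices closed under taking ancestors.

A sequence $Y$ of distinct vertices outside an ideal $I$ is *readable from $I$* if every in-neighbour of each of its vertices lies in $I$ or occurs earlier in $Y$. A single readable vertex is *available*. Every sequence readable from $\emptyset$ extends to a topological sort.

The *width* is the largest size of an antichain. An ideal is determined by its maximal elements, so an $n$-vertex DAG of width $w$ has at most $(n+1)^w$ ideals. By searching the reachable pairs (ideal, automaton state), we can decide in time $(n+1)^{w+O(1)}$ whether the DAG achieves a fixed regular language. We call this *ideal search*.

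## 3. Tractability for DS

The $\mathcal J$-class of an element $e$ of a finite monoid $M$ consists of the $x$ with $MxM=MeM$. The monoid is in **DS** if every $\mathcal J$-class containing an idempotent is closed under multiplication. Put
$$M_e=\{x\in M: e\in MxM\}.$$
We use the following standard reformulation:
$$M\in\mathbf{DS}\iff M_e\text{ is a submonoid for every idempotent }e.\tag{1}$$

For the forward direction, let $e=puq=p'vq'$. Then $epu$ and $vq'e$ lie in the $\mathcal J$-class of $e$. So does their product, which gives $uv\in M_e$. Conversely, if $u,v$ lie in that class and $M_e$ is a submonoid, then $uv\in M_e\cap MeM$, which is that class.

By (1), **DS** is closed under finite direct products. It contains every group with a zero adjoined, and the monoid $\{1,x,0\}$ with $x^2=0$. These recognize group languages over subalphabets and single letters, respectively. So Theorem 1(a) covers district group monomials.

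### 3.1 A switching lemma

**Lemma 4.** For every $M\in\mathbf{DS}$ there is an integer $k=k(M)$ with the following property. Let $\varphi:\Gamma^*\to M$ be a morphism. Let $u_1,\dots,u_k,u'_1,\dots,u'_k$ be words such that every letter of $u'_i$ occurs in $u_i$. Then there is a nonempty set of indices $i$ such that replacing these $u_i$ by $u'_i$ leaves $\varphi(u_1\cdots u_k)$ unchanged.

*Proof.* Let $N=|M|$. Colour each pair $i<j$ in $\{0,\dots,k\}$ by $\varphi(u_{i+1}\cdots u_j)$. For $k$ large enough in terms of $N$, Ramsey's theorem gives a monochromatic set of size $2N+2$. Its colour $e$ is idempotent. It delimits consecutive factors $U_1,\dots,U_{2N+1}$, each of value $e$ and each a product of one or more $u_i$. Let $U'_j$ be $U_j$ with all its $u_i$ replaced by $u'_i$.

Every letter of $U'_j$ occurs in $U_j$, so its image lies in $M_e$. By (1),
$$g_j=e\,\varphi(U'_{2j})\,e\in M_e\qquad(1\le j\le N).$$
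Writing $e=pg_jq$, we get $e=(epe)g_j(eqe)$. In a finite monoid, every factor of the identity is invertible. Thus $g_j$ is invertible in the monoid $eMe$, whose identity is $e$.

Two of the $N+1$ products $e,\ g_1,\ g_1g_2,\ \dots,\ g_1\cdots g_N$ coincide. Cancelling gives $g_i\cdots g_j=e$ for some $i\le j$. Replace $U_{2i},U_{2i+2},\dots,U_{2j}$ by their primed versions. The factor $U_{2i-1}\cdots U_{2j+1}$ had value $e$, and its new value is $g_i\cdots g_j=e$. ∎

We apply this lemma twice: first along the unknown topological sort, and then along a fixed reference order.

Fix a morphism $\varphi:A^*\to M$ with $M\in\mathbf{DS}$. The *value* of a vertex sequence is the image of the word it spells. Number the vertices $1,\dots,n$ so that every edge goes from a smaller to a larger number.

### 3.2 Few increasing runs suffice

**Lemma 5.** For every topological sort, there is one of the same value that is a concatenation of at most $2k(M)$ increasing sequences.

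*Proof.* Let $k=k(M)$. Among the sorts of the given value, take one with the fewest inversions. A *descent* is a pair of consecutive entries $v,w$ with $v>w$. No edge joins such a pair: the numbering excludes $v\to w$, and the sort excludes $w\to v$.

Suppose there are at least $2k-1$ descents. Taking every other one gives $k$ disjoint descents. Cut the sort into $k$ factors, each containing one chosen descent. Swapping that descent does not change the set of letters in the factor. By Lemma 4, some nonempty set of these swaps preserves the value. The result is a topological sort with fewer inversions, a contradiction. ∎

### 3.3 The runs have short descriptions

Fix $m$. A *colouring* is a map $c:[n]\to[m]$ such that $c(v)\le c(w)$ for every edge $v\to w$. Listing the colour classes in order, each increasingly, gives a topological sort. Every sort made of $m$ increasing sequences, some possibly empty, arises in this way.

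The *profile* of $c$ is the tuple in $M^m$ of the values of its colour classes. Define the word
$$W(c)=(\lambda(1),c(1))\cdots(\lambda(n),c(n))$$
over $\Gamma=A\times[m]$. The profile equals $\psi(W(c))$, where the morphism $\psi:\Gamma^*\to M^m$ sends $(a,j)$ to the tuple with $\varphi(a)$ in coordinate $j$ and $1$ elsewhere.

A *template of size $\ell$* is a partition of $[n]$ into intervals $I_1,\dots,I_\ell$, together with sets $\Gamma_1,\dots,\Gamma_\ell\subseteq\Gamma$. A colouring $c$ *fits* the template if $(\lambda(v),c(v))\in\Gamma_i$ whenever $v\in I_i$.

**Lemma 6.** Every profile of a colouring is the profile of the pointwise greatest colouring that fits some template of size less than $2k(M^m)$.

*Proof.* Put $k'=k(M^m)$. Among the colourings with the given profile, choose $c$ maximizing $\sum_v c(v)$.

A *raise* is a pair $(v,j)$ such that $c(v)<j\le m$ and $j\le c(w)$ for every edge $v\to w$. Performing it changes the colour of $v$ to $j$. Any set of raises at distinct vertices can be performed together, since the resulting map $c'$ satisfies $c'(v)\le c(w)\le c'(w)$ on every edge $v\to w$.

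Call an interval $I$ *active* if there is a raise $(v,j)$ with $v\in I$ such that the letter $(\lambda(v),j)$ already occurs in $W(c)$ at a position of $I$. Singletons are inactive. An interval containing an active interval is active.

The set $[n]$ cannot be partitioned into $k'$ active intervals. Otherwise, choose a witnessing raise in each interval and apply Lemma 4 to $\psi$. Some nonempty set of these raises preserves the profile, contradicting the choice of $c$.

Now partition $[n]$ from left to right into intervals $I_1,\dots,I_\ell$, each time taking the longest inactive interval. Every $I_i\cup I_{i+1}$ is active. If $\ell\ge2k'$, grouping these intervals would give a partition into $k'$ active intervals. Hence $\ell<2k'$.

Let $\Gamma_i$ be the set of letters of $W(c)$ on $I_i$. Then $c$ fits this template. Suppose that another fitting colouring $d$ has $d(v)>c(v)$ for some $v$, and take the largest such $v$. For each edge $v\to w$ we have $d(v)\le d(w)\le c(w)$, so $(v,d(v))$ is a raise. If $v\in I_i$, then $(\lambda(v),d(v))\in\Gamma_i$ because $d$ fits. This makes $I_i$ active, a contradiction. So $c$ is the greatest fitting colouring. ∎

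### 3.4 Proof of Theorem 1(a)

NL is closed under union, so assume $K=L_1\cdots L_r$. By taking a direct product, we may assume that one morphism $\varphi:A^*\to M\in\mathbf{DS}$ recognizes every $L_i$. Put $k=k(M)$ and $m=2kr$.

In a topological sort, any factor can be replaced by another topological sort of the subgraph it induces. Apply Lemma 5 to each of the $r$ factors of a sort achieving $K$. It follows that the DAG achieves $K$ if and only if some colouring has a profile $(g_1,\dots,g_m)$ with
$$g_{2k(i-1)+1}\cdots g_{2ki}\in\varphi(L_i)\qquad\text{for all }i\in[r].\tag{2}$$
By Lemma 6, it suffices to test the greatest colourings fitting templates of constant size. Each such template is described by $O(\log n)$ bits.

To compute the greatest fitting colouring, form a digraph on the pairs $(v,j)$ with $0\le j\le m$. Such a pair stands for the assertion "the colour of $v$ is at most $j$". The arcs are:

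* $(w,j)\to(v,j)$ for each edge $v\to w$;
* $(v,j)\to(v,j-1)$ if $j\ge1$ and the template forbids colour $j$ at $v$.

Let $c^*(v)$ be the least $j$ such that $(v,j)$ is reachable from the set $\{(w,m):w\in[n]\}$. Each arc is a valid inference, so every fitting colouring is pointwise at most $c^*$. In particular, none exists if $c^*$ takes the value $0$. Otherwise $c^*$ is a colouring by the arcs of the first kind, and it fits by those of the second kind. It is therefore the greatest fitting colouring.

The reference numbering is obtained by sorting the vertices by their number of ancestors, breaking ties by name. This takes logarithmic space with a reachability oracle. So does enumerating the templates, computing $c^*$ and checking (2). By the Immerman–Szelepcsényi theorem, $\mathrm{CTS}[K]\in\mathrm{NL}$. ∎

## 4. Hardness

### 4.1 Proof of Theorem 3

Consider the cone generated by the letter-count vectors of the words of $F$. It has an extreme ray with positive $a$-coordinate, spanned by the vector of some $u\in F$. By hypothesis, $u$ contains a letter $b\ne a$. Put
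$$\alpha=|u|_a,\qquad \beta=|u|_b,\qquad \delta(w)=|w|_a/\alpha-|w|_b/\beta.$$
Let $C$ be the maximum length of a word of $F$.

Suppose the vector of a word $w\in F^*$ lies on this ray. By extremality, so does the vector of each factor in a factorization of $w$ over $F$. These factors have $\delta=0$. Hence
$$|\delta(w')|\le C\quad\text{for every prefix }w'\text{ of }w.\tag{3}$$

We reduce from the following problem, which contains unary 3-Partition. Given positive integers $n_i$ in unary with sum $mB$, can they be split into $m$ groups, each of sum $B$?

Let $L=3C+1$. Let $u_a$ and $u_b$ be $u$ with all its $a$'s, respectively all its $b$'s, erased. The instance consists of one *item string* $a^{\alpha Ln_i}b^{\beta Ln_i}$ for each $i$, and the *control string*
$$(u_a^{LB}\,u_b^{LB})^m.$$
We view the control string as $2m$ segments, alternately $u_a^{LB}$ and $u_b^{LB}$. The total letter counts of the instance are those of $u^{2mLB}$.

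Given a valid grouping, use the $a$'s of group $j$ to complete segment $2j-1$, and its $b$'s to complete segment $2j$. This spells $u^{2mLB}\in F^*$.

Conversely, let $w\in F^*$ be an interleaving. Choose times $0=\tau_0\le\dots\le\tau_{2m}=|w|$ such that exactly the first $j$ control segments have been read at time $\tau_j$. Let $f_i(\tau)$ be the value of $\delta$ on the part of item $i$ read by time $\tau$. This function rises from $0$ to $Ln_i$ and then falls to $0$. Since $\delta(u_a)=-1$ and $\delta(u_b)=1$, (3) gives
$$\sum_i f_i(\tau_{2j})\le C,\qquad \sum_i f_i(\tau_{2j-1})\ge LB-C.$$

Put item $i$ in group $j$ if its last $a$ is read during $(\tau_{2j-2},\tau_{2j}]$. For an item outside group $j$, the function $f_i$ is monotone on $[\tau_{2j-2},\tau_{2j}]$, so $f_i(\tau_{2j-1})\le f_i(\tau_{2j-2})+f_i(\tau_{2j})$. Therefore
$$LB-C\le L\sum_{i\text{ in group }j}n_i+2C.$$
As $L>3C$, every group has sum at least $B$. The total is $mB$, so every group has sum exactly $B$. ∎

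Taking $F=\{ab\}$ recovers the NP-hardness of $\mathrm{CSh}[(ab)^*]$.

### 4.2 Proof of Theorem 1(b)

Let $M$ be the transition monoid. Suppose $M\in\mathbf{DS}$. Replace each word label by its image in $M$, which takes logarithmic space. The listed pairs $(q,F)$ select one of finitely many subsets of $M$. Apply part (a) with $M$ as the alphabet.

Hardness outside **DS** is due to [1]; here is a direct proof. By (1), there are an idempotent $e$ and factorizations $e=puq=p'vq'$ with $uv\notin M_e$. Define
$$\varphi(a)=vq'pu,\qquad\varphi(b)=qp',\qquad f=\varphi(ab)=vq'ep'.$$
Then $f^2=f$ and $p'fvq'=e$.

Let $w$ be a nonempty word with $|w|_a=|w|_b$. If $w\in(ab)^*$, then $\varphi(w)=f$. Otherwise $w$ contains $aa$ or ends in $a$. In that case $p'\varphi(w)vq'$ has $uv$ as a factor, so it differs from $e$, and $\varphi(w)\ne f$.

The problem $\mathrm{CSh}[(ab)^*]$ is NP-hard on nonempty instances with equally many $a$'s and $b$'s, since all other instances are trivial. Relabel such an instance by words representing $\varphi(a)$ and $\varphi(b)$. Require each state to be sent to its image under $f$. This is the desired reduction. ∎

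## 5. Blocks and a P-complete language

For Theorem 2 we need a regular language to impose structure on an arbitrary DAG. We arrange that DAGs without the intended structure can be decided in polynomial time.

Let $A=\Sigma\sqcup\{s,t\}$. A *block* is a word of $\mathcal B=s\Sigma^*t$. An ideal is *clean* if it has a topological sort spelling a word of $\mathcal B^*$. Put
$$E=\mathcal B^*(A\setminus\{s\})A^*.$$
A DAG achieves $E$ exactly when a vertex not labelled $s$ is available from some clean ideal.

**Lemma 7.** $\mathrm{CTS}[E]$ is in P. On a negative instance, one can also compute in polynomial time disjoint vertex sets $X_1,\dots,X_r$, called *cells*, such that:

1. each cell has a least vertex labelled $s$, a greatest vertex labelled $t$, and all other labels in $\Sigma$;
2. each $X_1\cup\dots\cup X_i$ is an ideal;
3. the clean ideals are exactly the ideals that are unions of cells.

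*Proof.* Start with $U=\emptyset$ and repeat the following step.

* If a vertex not labelled $s$ is available from $U$, accept.
* Otherwise, if some block is readable from $U$, choose any such reading. Make a new cell consisting of its last vertex and that vertex's ancestors outside $U$. Add the cell to $U$.
* If neither case applies, stop and reject.

To find a readable block, try each available $s$-vertex, read $\Sigma$-vertices for as long as possible, and check whether a $t$-vertex is available.

A new cell is contained in the chosen reading and has a greatest vertex labelled $t$. Its minimal vertices are available from $U$, so they are labelled $s$. The reading has only one $s$-vertex. This proves properties 1 and 2 and shows that $U$ stays clean. In particular, acceptance is correct.

Suppose the algorithm rejects, with final ideal $U$. Let $I$ be any ideal that is a union of cells. We prove two claims.

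*Every vertex available from $I$ is labelled $s$.* If the vertex is outside $U$, it is also available from $U$, so it is labelled $s$. Otherwise it lies in a cell disjoint from $I$ and must be the least vertex of that cell.

*If $Y$ is readable from $I$ and spells a block, its vertices form a cell.* By the first claim, all other vertices of $Y$ descend from its first vertex $v$. If $v\notin U$, then $Y$ is disjoint from $U$ and readable from $U$, contrary to termination. So $v\in U$. The first vertex of $Y$ outside $U$, if there were one, would be available from $U$ and not labelled $s$. Hence $Y\subseteq U$.

A cell meeting $Y$ is disjoint from $I$, so its least vertex lies in $Y$ and must be $v$. Thus $Y$ lies in one cell. It contains the greatest vertex of that cell, and therefore the whole cell. This proves the second claim.

By induction on the number of blocks, every clean ideal is a union of cells. By the first claim, rejection is correct. Conversely, an ideal that is a union of cells can be read cell by cell in index order, so it is clean. ∎

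The edges between distinct cells generate a partial order, the *cell order*. Clean ideals correspond to its ideals. A topological sort that spells a word of $\mathcal B^*$ reads the cells one at a time.

### Proof of Theorem 2(a)

Take $\Sigma=\emptyset$, $s=a$ and $t=b$. Then $E=(ab)^*b(a+b)^*$, and Lemma 7 gives membership in P.

For hardness, take a circuit of binary NOR gates with given input values and output gate $o$. Construct the following DAG in logarithmic space.

* For each input or gate $g$ and each bit $x$, create an $a$-vertex $[g,x]$ with no in-neighbours.
* For each input $g$ of value $x$, create a $b$-vertex with in-neighbour $[g,x]$.
* For each gate $g$ with inputs $h,h'$ and each pair of bits $x,y$, create three vertices:
  * an $a$-vertex $[g,x,y]$ with in-neighbours $[h,x]$ and $[h',y]$;
  * a $b$-vertex with in-neighbour $[g,x,y]$;
  * a $b$-vertex with in-neighbours $[g,x,y]$ and $[g,\mathrm{NOR}(x,y)]$.
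* Create one more $b$-vertex $z$, with in-neighbour $[o,0,0]$.

Read vertices in evaluation order. For an input $g$ of value $x$, read $[g,x]$ and its $b$-vertex. For a gate $g$ whose inputs have values $x,y$, read $[g,x,y]$, its first $b$-vertex, $[g,\mathrm{NOR}(x,y)]$, and its second $b$-vertex. This spells a word of $(ab)^*$.

If the output is $1$, then $z$ is now available, so the DAG achieves $E$.

Suppose the output is $0$. Each unread $b$-vertex has an unread in-neighbour $[g,x,y]$, which itself has an unread in-neighbour. So neither $b$ nor $ab$ is readable at the end. Each $b$-vertex that was read came immediately after one of its in-neighbours, so no $b$-vertex was available between two pairs $ab$. Our reading is therefore a rejecting run of the algorithm of Lemma 7, and the DAG does not achieve $E$. ∎

In the negative case the cells do not cover the DAG, so it does not achieve $(ab)^*$ either. The reduction thus also proves P-hardness for $(ab)^*(\epsilon+b(a+b)^*)$, whose CTS problem is conjectured in [1] to be in NL.

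### Testing pairs of blocks

Call a regular language $R$ a *test language* if all its words contain at most two $s$'s and it includes:

* **(R1)** every single letter other than $s$;
* **(R2)** every word with at most two $s$'s that ends in three equal letters.

**Lemma 8.** If $R$ is a test language, then $\mathrm{CTS}[\mathcal B^*RA^*]\in\mathrm P$.

*Proof.* If the DAG achieves $E$, accept, by (R1). Otherwise compute its cells.

For each set $S$ of at most two $s$-vertices, let $I_S$ be the largest clean ideal disjoint from $S$. It is obtained by discarding the cells that meet $S$ and all cells above them. Let $D_S$ be the set of vertices $v\notin I_S$ such that every $s$-vertex below or equal to $v$ lies in $I_S\cup S$. Then $I_S\cup D_S$ is an ideal, and $D_S$ has at most two $s$-vertices.

We claim that the DAG achieves $\mathcal B^*RA^*$ if and only if the subgraph induced by some $D_S$ achieves $RA^*$. For the "if" direction, read $I_S$, then $D_S$, then the remaining vertices.

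Conversely, let $Y$ be readable from a clean ideal $I$ and spell a word of $R$. Let $S$ be its set of $s$-vertices, so that $I\subseteq I_S$. Since $E$ is not achieved, every vertex of $Y$ lies in $S$ or descends from a vertex of $S$. Hence $Y$ is disjoint from $I_S$. It is therefore readable from $I_S$ and contained in $D_S$. This proves the claim.

If some $D_S$ contains three pairwise incomparable vertices with the same label, read their ancestors in $D_S$ and then these three vertices. This spells a word of (R2), so we accept. Otherwise every $D_S$ has width at most $2|A|$, and ideal search takes polynomial time. ∎

## 6. Intermediate complexity and undecidability

A *ticking machine* $T$ is a deterministic one-tape Turing machine that starts on a blank tape, never halts, and has some states designated as *ticking*. Let $\theta(m)$ be the number of its first $m$ configurations whose state is ticking.

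**Proposition 9.** From the description of $T$ one can compute an automaton for a regular language $K_T$ with the following properties.

(i) $\mathrm{CTS}[K_T]$ is decidable on $n$-vertex DAGs in time $(n+1)^{\theta(n)+O(1)}$.

(ii) Given an instance of $\mathrm{CSh}[(ab)^*]$ with $N$ strings, and $m\ge1$ in unary with $\theta(m)\ge N$, one can construct in polynomial time an equivalent instance of $\mathrm{CSh}[K_T]$.

The idea is that each block carries a serial number and a computation history of $T$. A DAG is accepted outright unless incomparable cells have distinct serial numbers, bounded by the number of ticks in a correct history. This bounds the width of the cell order.

### 6.1 The language

Write configurations as words in the usual way, with a state symbol marking the head position. Let $C_1,C_2,\dots$ be the run of $T$, and put
$$H_m=C_1\#\cdots C_m\#.$$
This is a word over a finite alphabet $\Delta$, of length at least $m$ and at most $O(m^2)$. Let $\mathrm{ticks}(h)$ count the ticking-state symbols in a word $h$, so that $\mathrm{ticks}(H_m)=\theta(m)$. Let $\mathcal H$ be the regular set of all sequences of $\#$-terminated configurations that begin with $C_1$.

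For $j=1,2$, let $\mu_j$ encode each $\gamma\in\Delta$ by two fresh letters $\gamma_j\gamma'_j$. Let $\Sigma$ consist of all these letters together with fresh letters $0,1,d_0,d_1,d_2,a,b$. A block is *well formed* if it equals
$$\langle i,g,h,x\rangle=s\,(01)^i\,d_0\,\mu_1(g)\,d_1\,\mu_2(h)\,d_2\,x\,t$$
for some $i\ge1$, $g,h\in\mathcal H$ and $x\in\{a,b\}$. We call $i$ its *serial number* and $x$ its *payload*. Well-formed blocks form a regular language, and none has two equal adjacent letters.

There are computable regular languages $Z_0,Z_1$, each over the letters of the two fields concerned, such that for all $i\ge1$ and $g,h\in\mathcal H$:

* $Z_0$ contains an interleaving of $(01)^i$ and $\mu_2(h)$ if and only if $i>\mathrm{ticks}(h)$;
* $Z_1$ contains an interleaving of $\mu_1(g)$ and $\mu_2(h)$ if and only if there is no $m$ with $g=h=H_m$.

Indeed, each condition is recognized by a nondeterministic finite automaton with two one-way input tapes. The first automaton matches each tick against one factor $01$ and checks that a factor is left over.

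The second automaton has two options. It may check that $g\ne h$. Or it may guess $j\ge1$, skip $j$ configurations of $g$ and $j-1$ of $h$ by alternating between the tapes, and check that the next configuration of $g$ is not the successor of the next configuration of $h$. That comparison is done in lockstep with bounded memory.

Let both automata read their tapes to the end. The letters of an accepting run, listed in reading order, form a word. These words make up the required regular languages.

Put $\Lambda=s(01)^*d_0\,\mu_1(\Delta^*)\,d_1$. Let $R$ be the union of (R1), (R2) and the following languages:

* **(R3)** the blocks that are not well formed;
* **(R4)** $ss(0011)^*d_0d_0$;
* **(R5)** $\Lambda\,s\,Z_0\,d_2d_0$;
* **(R6)** $\Lambda\,s(01)^*d_0\,Z_1\,d_2d_1$.

This is a test language. Define
$$\mathrm{Bad}=\mathcal B^*RA^*,\qquad K_T=\mathrm{Bad}\cup\mathrm{Good},$$
where Good consists of the words of $\mathcal B^*$ whose projection onto $\{a,b\}$ lies in $(ab)^*$.

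**Lemma 10.** Let $u=\langle i,g,h,x\rangle$ and $u'=\langle i',g',h',x'\rangle$. Among their interleavings that start with the first letter of $u$, there is one with a prefix

* in (R4) if and only if $i=i'$;
* in (R5) if and only if $i'>\mathrm{ticks}(h)$;
* in (R6) if and only if there is no $m$ with $g'=h=H_m$.

*Proof.* Neither block has equal adjacent letters. Each doubled letter in (R4) therefore takes one letter from each block, which is possible exactly when $i=i'$.

In (R5) and (R6), the prefix in $\Lambda$ has only one $s$. It thus comes entirely from $u$, and leaves $u$ at the start of $\mu_2(h)$. In the rest of the test, no letter of $u'$ beyond its $d_1$ can be read. The rest of $u$ and the part of $u'$ up to $d_1$ use disjoint alphabets, so the origin of every letter is determined. The two final delimiters force both compared fields to be read completely. The claims now follow from the defining properties of $Z_0$ and $Z_1$. ∎

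### 6.2 Proof of Proposition 9

**(i)** Use Lemma 8 to test whether the DAG achieves Bad, and accept if it does. Otherwise it does not achieve $E$, so we can compute its cells. If they do not cover the DAG, then Good is not achieved and we reject.

Suppose they cover it, and fix a topological sort of each cell. By (R3), each spells a well-formed block. The DAG achieves Good exactly when the cell order, labelled by payloads, achieves $(ab)^*$.

Consider two incomparable cells. The cells strictly below either of them form a clean ideal, from which every interleaving of the two is readable. Since Bad is not achieved, none of the three conditions of Lemma 10 holds for this pair, in either order.

Now take an antichain of at least two cells.

* By (R6), the field $h$ of each cell is a correct history $H_m$. Its length forces $m\le n$, so $\mathrm{ticks}(h)\le\theta(n)$.
* By (R5), every serial number in the antichain is therefore at most $\theta(n)$.
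* By (R4), these serial numbers are distinct.

So the cell order has width at most $\max(1,\theta(n))$. Ideal search gives the stated time bound.

**(ii)** In the $i$-th input string, replace each letter $x$ by the block $\langle i,H_m,H_m,x\rangle$.

Consider any interleaving of the new strings. By induction, a prefix in $\mathcal B^*$ consists of whole blocks of these strings, read one at a time. We check that no word of $R$ can follow such a prefix.

* The next letter must be $s$, which excludes (R1).
* A continuation with at most two $s$'s uses at most two blocks. Neither has equal adjacent letters, which excludes (R2).
* All our blocks are well formed, which excludes (R3).
* In (R4)–(R6), the second $s$ occurs before any $t$, so the two blocks come from different strings. Their serial numbers are distinct and at most $N\le\theta(m)$, and all their histories equal $H_m$. Lemma 10 excludes these tests.

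Thus no interleaving lies in Bad. Some interleaving lies in Good exactly when the original strings have an interleaving in $(ab)^*$. ∎

We use two consequences of Proposition 9.

* **(A)** If $T$ ticks only finitely often, then $\mathrm{CTS}[K_T]\in\mathrm P$.
* **(B)** If $T$ ticks at every step from some point on, then $\mathrm{CSh}[K_T]$ is NP-complete. Here we take $m=N+O(1)$ in (ii).

### 6.3 Proof of Theorem 2(c)

Given a Turing machine $Q$, let $T$ simulate $Q$ on a blank tape without ticking, and tick forever if $Q$ halts. If $Q$ does not halt, both problems for $K_T$ are in P by (A). If $Q$ halts, both are NP-complete by (B). When P ≠ NP these outcomes are exclusive, so deciding any of the properties in the statement would decide the halting problem. ∎

### 6.4 Proof of Theorem 2(b)

Let $P_1,P_2,\dots$ effectively enumerate the clocked polynomial-time machines, and let $Q_1,Q_2,\dots$ enumerate the clocked polynomial-time oracle machines.

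We use the recursion theorem in its usual constructive form: a machine can be prefixed with a routine that writes down the description of the whole resulting machine. Define $T$ as follows. It obtains its own description, including its set of ticking states, and computes an automaton for $K=K_T$. From then on it can decide any instance of $\mathrm{CTS}[K]$, $\mathrm{CSh}[K]$ or SAT by brute force. For $j=1,2,\dots$, it performs two searches in turn.

1. **Ticking at every step**, search for an instance on which $P_j$ disagrees with $\mathrm{CSh}[K]$.
2. **Without ticking**, search for a formula on which $Q_j$, with oracle $\mathrm{CTS}[K]$, disagrees with SAT.

The two searches use disjoint sets of states, and the ticking states are exactly those of the first.

Suppose a search of the first kind never ends. Then $P_j$ decides $\mathrm{CSh}[K]$. By (B), that problem is NP-complete, so P = NP.

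Suppose a search of the second kind never ends. Then $Q_j$ reduces SAT to $\mathrm{CTS}[K]$. By (A), that problem is in P, so again P = NP.

If P ≠ NP, every search therefore ends. Hence $\mathrm{CSh}[K]\notin\mathrm P$, and SAT has no polynomial-time Turing reduction to $\mathrm{CTS}[K]$. Since $\mathrm{CSh}[K]$ is a special case of $\mathrm{CTS}[K]$, neither problem is in P and neither is NP-hard. ∎

## 7. Conclusion

Assume P ≠ NP. For individual regular languages, the classification sought in [1] does not exist: there are intermediate cases, and tractability is undecidable. For semiautomata it exists, is decidable by (1), and is the same for strings and for DAGs, with boundary exactly **DS**. These theorems do not settle the particular families $(a^i+b)^*$ and $(ab)^*+A^*a^iA^*$ raised in [1].

## References

1. A. Amarilli and C. Paperman. Topological sorting with regular constraints. *ICALP*, 2018.
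2. M. K. Warmuth and D. Haussler. On the complexity of iterated shuffle. *J. Comput. Syst. Sci.* 28, 1984.
3. M. R. Garey and D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
4. R. E. Ladner. The circuit value problem is log space complete for P. *SIGACT News* 7, 1975.
5. N. Immerman. Nondeterministic space is closed under complementation. *SIAM J. Comput.* 17, 1988. R. Szelepcsényi. The method of forced enumeration for nondeterministic automata. *Acta Informatica* 26, 1988.
6. P. Jeavons and M. Cooper. Tractable constraints on ordered domains. *Artificial Intelligence* 79, 1995.
7. R. E. Ladner. On the structure of polynomial time reducibility. *J. ACM* 22, 1975.
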